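\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bsy}{{\boldsymbol y}}
\newcommand{\bsb}{{\boldsymbol b}}
\newcommand{\bsnu}{{\boldsymbol\nu}}
\newcommand{\setu}{{\mathfrak u}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Quasi-Monte Carlo for Bayesian Darcy inversion\\ with lognormal priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering a lognormal permeability from noisy pressure measurements is a standard model problem of Bayesian inversion. Scheichl, Stuart, and Teckentrup (\emph{SIAM/ASA J.~Uncertain.~Quantif.}, 2017) and D\~ung, Nguyen, Schwab, and Zech (\emph{Lecture Notes in Math.}, 2023) obtained dimension-independent rates beyond Monte Carlo when the permeability stays above a fixed positive constant, which a lognormal field does not. We treat the lognormal field itself and find that the outcome depends on signs. If the source and the observation functionals are nonnegative, or if the flow is driven by boundary values alone, then the likelihood satisfies Gevrey bounds of every order above $3/2$. For $p$-summable prior amplitudes with $p<2/3$, randomly shifted lattice rules then approximate posterior expectations at the dimension-independent rate $n^{-1+\varepsilon}$, and the Hermite coefficients of the posterior density are $p$-summable. The sign condition cannot be dropped. For priors with arbitrarily fast algebraic decay, a single sign-changing observation can exclude both Hermite sparsity and any improvement of the Monte Carlo exponent by cubature with nonnegative weights.
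\end{abstract}

\section{Introduction}

In Bayesian inversion, a prior distribution on the input of a partial differential equation (PDE) is conditioned on measurements of its solution~\cite{stuart}. Posterior expectations are integrals over infinitely many parameters, and each evaluation of the integrand requires a PDE solve. It is therefore important to know when quasi-Monte Carlo (QMC) methods or sparse polynomial expansions converge faster than Monte Carlo sampling, with constants independent of the number of parameters.

The basic example is Darcy flow in a bounded domain $D\subset\R^d$ (see~\cite{ds11,stuart}):
\begin{align}\label{eq:model}
-\nabla\cdot(\e^{g}\nabla u)=f\quad\text{in }D,\qquad g=\psi_0+\sum_{j\ge1}y_j\psi_j,\qquad y_j\overset{\rm i.i.d.}{\sim}\mathcal N(0,1).
\end{align}
A vector $G(g)\in\R^K$ of point values or weighted averages of the pressure $u$ is observed with additive $\mathcal N(0,\Gamma)$ noise. Given data $\bs\delta\in\R^K$, the likelihood is
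\begin{align}\label{eq:like}
\Theta(g)=\exp\Big(-\tfrac12(\bs\delta-G(g))^{\top}\Gamma^{-1}(\bs\delta-G(g))\Big).
\end{align}
The posterior expectation of a quantity of interest $\phi$ is the ratio $Z'/Z$ of the prior expectations $Z'=\E[\phi\Theta]$ and $Z=\E[\Theta]$.

The forward problem is well understood. If $(\|\psi_j\|_{L^\infty})_{j\ge1}\in\ell^p$ with $p\le2/3$, then randomly shifted lattice rules with $n$ points integrate linear functionals of $u$ with error $\mathcal O(n^{-1+\varepsilon})$ in every dimension~\cite{gknsss}. The Hermite expansion of $u$ is also sparse~\cite{bcdm,hs14}. Guth and Kaarnioja~\cite{gk25} extended the QMC theory to generalized Gaussian parameters and to Gevrey bounds with a parameter-dependent factor. D\~ung, L\^e, and Chernov~\cite{dlc} allowed the Gevrey radii to depend on the parameters as well.

For the inverse problem, bounded parameters were treated by holomorphy in~\cite{dgls,ss12} and by Gevrey estimates in~\cite{dkos}. For Gaussian priors, Scheichl, Stuart, and Teckentrup~\cite{sst} recovered the forward QMC rate from a bound on the mixed derivatives of $\Theta$. The verification of that bound uses uniform ellipticity, as provided by a permeability $a_*+\e^g$ with $a_*>0$. D\~ung, Nguyen, Schwab, and Zech~\cite[Section~5]{dnsz} proved Hermite sparsity of the posterior density for uniformly bounded forward maps, which leads to the same modification of~\eqref{eq:model}. Herrmann, Keller, and Schwab~\cite{hks} gave sufficient conditions for rates above $1/2$ under Besov priors, and He, Wang, and Wang~\cite{hww} studied importance sampling.

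To our knowledge, it has remained open whether the forward rates hold for the unmodified model~\eqref{eq:model}--\eqref{eq:like}. The pressure can be as large as $\e^{\|g\|_\infty}$, so the chain rule puts a factor $\e^{k\|g\|_\infty}$ into the bound for the $k$th derivative of $\Theta$. The mean of this factor grows like $\e^{ck^2}$, which is too fast for any Gevrey class.

This paper answers the question in both directions. For nonnegative sources and observations, and for flows without sources, we replace this factor essentially by $\|g\|_\infty^k$. This yields the rate $n^{-1+\varepsilon}$ and $p$-summable Hermite coefficients for every $p<2/3$, without any smallness condition on the prior. The QMC result extends to the Besov priors of~\cite{dhs}. For sign-changing data, we give an example in which every cubature rule with nonnegative weights has worst-case error at least $n^{-1/2-o(1)}$ and best $N$-term Hermite approximation has no algebraic rate. Thus no argument using only the norms of the source and the observation functionals can give the forward rates.

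Subsection~\ref{sec:notation} fixes the notation, and Section~\ref{sec:setting} lists the assumptions. The regularity estimates are proved in Section~\ref{sec:reg}. We apply them to Hermite expansions in Section~\ref{sec:hermite}, to dimension truncation in Section~\ref{sec:trunc}, and to lattice rules in Section~\ref{sec:qmc}. Section~\ref{sec:total} bounds the error of the ratio estimator, and Section~\ref{sec:lower} contains the lower bounds. An estimate needed for point observations follows the conclusions.

\subsection{Notations and preliminaries}\label{sec:notation}

Let $\mathscr F$ be the set of finitely supported sequences $\bsnu$ of nonnegative integers. We write $|\bsnu|=\sum_j\nu_j$, $\bsnu!=\prod_j\nu_j!$, $\bsb^\bsnu=\prod_jb_j^{\nu_j}$, and $\partial^\bsnu=\prod_j\partial_{y_j}^{\nu_j}$. For $\setu\subseteq\{1:s\}:=\{1,\dots,s\}$, we set $b_\setu=\prod_{j\in\setu}b_j$, $\partial_\setu=\prod_{j\in\setu}\partial_{y_j}$, and $-\setu=\{1:s\}\setminus\setu$. The Euclidean norm of vectors and tensors is $|\cdot|$, and
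\begin{align*}
\mathcal B:=\{h\in L^\infty(D;\mathbb C):\|h\|_\infty<1/12\}.
\end{align*}
The constants $c,C>0$ may change from line to line. They never depend on $g$, $\bsy$, $\bsnu$, the dimension $s$, or the number of nodes $n$.

If $\bsb\in\ell^p$ is nonnegative, $\sigma p<1$, $A>0$, and $r\in\mathbb N$, then the multinomial theorem gives
\begin{align}\label{eq:sum}
\sum_{\bsnu\in\mathscr F,\ \max_j\nu_j\le r}\big(A^{|\bsnu|}(|\bsnu|!)^\sigma\bsb^\bsnu\big)^p
\le\sum_{k\ge0}(k!)^{\sigma p-1}\big(r!\,A^p\|\bsb\|_{\ell^p}^p\big)^k<\infty .
\end{align}

\section{Problem setting}\label{sec:setting}

Let $D\subset\R^d$, $d\le3$, be a bounded Lipschitz domain. Fix a nonempty relatively open part $\partial_0D$ of its boundary, and let $V$ consist of the functions in $H^1(D)$ whose trace vanishes on $\partial_0D$. Let $f\in L^2(D)$ and $u_0\in H^1(D)\cap L^\infty(D)$ be real. For $g\in L^\infty(D;\mathbb C)$ with $\|\Im g\|_\infty<\pi/2$, the pressure $u(g)\in u_0+V$ is the solution of
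\begin{align}\label{eq:weak}
\int_D\e^{g}\nabla u(g)\cdot\nabla v\dd x=\int_Dfv\dd x\quad\text{for all }v\in V.
\end{align}
Each component of the observation map $G=(G_1,\dots,G_K)$ has one of the forms
\begin{align}\label{eq:obs}
G_k(g)=\int_Dw_k\,u(g)\dd x\quad\text{or}\quad G_k(g)=u(g)(x_k),
\end{align}
with real $w_k\in L^2(D)$ or $x_k\in D$. A point value is understood as the limit of averages over shrinking balls. If no point values occur, let $X=L^\infty(D;\R)$. Otherwise, let $X=C^{0,\tau}(\overline D;\R)$ for some $\tau\in(0,1]$. The matrix $\Gamma$ is symmetric positive definite, and we use~\eqref{eq:like} for complex $g$ too, without complex conjugation.

Fix $\beta\in[1,2]$. Under the prior $\mu_\beta$, the parameters $y_j$ are independent with density $\varphi_\beta(y)\propto\e^{-|y|^\beta/\beta}$, and $g(\bsy)=\psi_0+\sum_{j\ge1}y_j\psi_j$. The lognormal model is the case $\beta=2$. We make the following assumptions.
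\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} All $\psi_j$ belong to $X$, and the numbers $\alpha_j:=\|\psi_j\|_X$, $j\ge1$, are summable.
\item\label{A2} We have $\|\psi_j\|_\infty\le b_j$ for $j\ge1$, where $\bsb$ is positive, nonincreasing, and in $\ell^p$ for some $0<p<\beta/(\beta+1)$.
\item\label{A3} Either $f=0$, or $f$ and all weights $w_k$ in~\eqref{eq:obs} are nonnegative.
\item\label{A4} The quantity of interest $\phi$ is holomorphic on $X+\mathcal B\subset L^\infty(D;\mathbb C)$ and real on $X$. For each $\kappa>0$ there is $C_\kappa$ such that $|\phi(g+h)|\le C_\kappa\exp(\kappa\|g\|_X^\beta)$ for all $g\in X$ and $h\in\mathcal B$.
\end{enumerate}
{\em Remarks:}
\begin{itemize}
\item[(i)] There is no sign condition on $u_0$. Since $\Gamma$ is arbitrary, it suffices that~\ref{A3} holds after an invertible linear change of the observations. For example, bounded weights of either sign are allowed when $\int_Du\dd x$ is also observed.
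\item[(ii)] Assumption~\ref{A4} holds for polynomials in weighted averages of $g$. If $\beta>1$, then by Lemma~\ref{lem:apriori} it also holds for polynomials in functionals of the form~\eqref{eq:obs}, with weights of any sign.
\item[(iii)] For $\beta=2$, assumption~\ref{A2} is the condition for the rate $n^{-1+\varepsilon}$ in the forward problem~\cite{gknsss}, apart from the endpoint $p=2/3$.
\end{itemize}

Put $W(\bsy)=\sum_{j\ge1}\alpha_j|y_j|^\beta$. Since $W$ has finite mean, the set $U=\{W<\infty\}$ has full measure. H\"older's inequality shows that the series $g(\bsy)$ converges in $X$ for $\bsy\in U$, with
\begin{align}\label{eq:gW}
\|g(\bsy)\|_X^\beta\le C(1+W(\bsy)).
\end{align}
Moreover, if $0\le\beta\kappa\|\bs\alpha\|_{\ell^1}\le1/2$, then
\begin{align}\label{eq:moment}
\int_U\e^{\kappa W}\dd\mu_\beta=\prod_{j\ge1}(1-\beta\kappa\alpha_j)^{-1/\beta}\le\e^{2\kappa\|\bs\alpha\|_{\ell^1}} .
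\end{align}
We write $\Psi=\phi\Theta$, $F(\bsy)=\Psi(g(\bsy))$, and $F_s(\bsy)=F(y_1,\dots,y_s,0,0,\dots)$. Integration against $\mu_\beta$ is denoted by $I$. Thus $Z'=I(F)$, and the choice $\phi=1$ gives $Z$.

\section{Regularity analysis of the likelihood}\label{sec:reg}

The likelihood stays bounded under complex perturbations of $g$ as long as $\Im G$ is small compared with $1+|\Re G|$. We show that this holds on a ball whose radius is almost $1/\|g\|_X$. Subsections~\ref{sec:two} and~\ref{sec:pos} supply the two ingredients, and Subsection~\ref{sec:gevrey} combines them.

\subsection{Abstract two-constants bound}\label{sec:two}

The first lemma is a variant of the classical two-constants theorem.

\begin{lemma}\label{lem:two}
Let $A>0$ and $L\ge\e$. Suppose that $\Xi$ is holomorphic near the closed unit disc and that
\begin{align*}
|\Xi(z)|\le A\e^{L}\quad\text{for }|z|\le1,\qquad|\Xi(t)|\le A\e^{L|t|}\quad\text{for }t\in[-1,1].
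\end{align*}
Then $|\Xi(z)-\Xi(0)|\le22A(L\log L)|z|$ for $|z|\le1/(L\log L)$.
\end{lemma}
\begin{proof}
On the closed upper half-disc, let $\omega(z)=-\ii z(1-\log(-\ii z))$ with $\omega(0)=0$. If $-\ii z=r\e^{\ii\theta}$ with $|\theta|\le\pi/2$, then
\begin{align*}
\Re\omega(z)=r\big(\cos\theta+\theta\sin\theta+\cos\theta\,\log(1/r)\big),\qquad1\le\cos\theta+\theta\sin\theta\le\pi/2 .
\end{align*}
Hence $\Re\omega(z)\ge|z|$ on the boundary of the half-disc. The maximum principle, applied to $\Xi\e^{-L\omega}$, gives
\begin{align*}
|\Xi(z)|\le A\exp\big(L|z|(\pi/2+\log(1/|z|))\big).
\end{align*}
Replacing $\Xi(z)$ by $\Xi(-z)$ gives the same bound on the lower half-disc. For $|z|=1/(L\log L)$, the exponent is at most $\pi/2+1+1/\e<3$. So $|\Xi-\Xi(0)|\le(\e^3+1)A\le22A$ on this circle, and the Schwarz lemma finishes the proof.
\end{proof}

\subsection{Sensitivity bound for nonnegative solutions}\label{sec:pos}

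Let $a$ be a real coefficient with $\log a\in L^\infty(D)$. For $w\in L^2(D)$, let $v_w\in V$ solve $\int_Da\nabla v_w\cdot\nabla v\dd x=\int_Dwv\dd x$ for all $v\in V$. The derivative of the observation
\begin{align}\label{eq:J}
J=\int_Dwv_f\dd x=\int_Dfv_w\dd x=\int_Da\nabla v_f\cdot\nabla v_w\dd x
\end{align}
with respect to $\log a$ is controlled by $\int_Da|\nabla v_f||\nabla v_w|\dd x$. The Cauchy--Schwarz inequality bounds this integral by the geometric mean of the two energies, which may be far larger than $J$. For nonnegative data, we show that the energies enter only logarithmically. Logarithmic test functions are classical in elliptic theory, going back at least to Moser. Related logarithmic bounds for the overlap of electrical flows on graphs appear in~\cite{gns,srs}.

\begin{lemma}\label{lem:log}
If $f,w\in L^2(D)$ are nonnegative, then for every $M>0$,
\begin{align*}
\int_Da|\nabla v_f||\nabla v_w|\dd x\le J\log M+\frac1{2M}\int_D(fv_f+wv_w)\dd x .
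\end{align*}
\end{lemma}
\begin{proof}
The functions $v_f$ and $v_w$ are nonnegative by the weak maximum principle. They are bounded because $d\le3$; see~\cite[Theorem~8.15]{gt}, whose proof uses only truncation and the Sobolev inequality and therefore applies in $V$. For $\epsilon>0$, put $P=v_f+\epsilon$, $Q=v_w+\epsilon$, and $\ell=\log(P/Q)$. Then $\ell\in V\cap L^\infty(D)$, so $Q\ell$ and $P\ell$ belong to $V$.

Test the equation for $v_f$ with $Q\ell$ and the equation for $v_w$ with $P\ell$, and subtract. The terms $a\ell\,\nabla P\cdot\nabla Q$ cancel, leaving
\begin{align*}
\int_Da\Big(\frac QP|\nabla P|^2+\frac PQ|\nabla Q|^2\Big)\dd x-2J=\int_D\Big(fQ\log\frac PQ+wP\log\frac QP\Big)\dd x .
\end{align*}
The left-hand side is at least $2\int_Da|\nabla v_f||\nabla v_w|\dd x-2J$. Since $\log t\le\log M-1+t/M$ for $t>0$, the right-hand side is at most
\begin{align*}
(\log M-1)\int_D(fQ+wP)\dd x+\frac1M\int_D(fP+wQ)\dd x .
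\end{align*}
Now let $\epsilon\to0$ and use~\eqref{eq:J}.
\end{proof}

\subsection{Parametric regularity bound for the posterior density}\label{sec:gevrey}

Since the energies enter only through a logarithm, crude a priori bounds suffice.

\begin{lemma}\label{lem:apriori}
There is $C_0\ge\e$ with the following property. Let $g\in X$, $L=L(g):=C_0(1+\|g\|_X)$, and $k\in\{1:K\}$. Then $h\mapsto G_k(g+h)$ is holomorphic on $\mathcal B$ and bounded by $\e^L$. Moreover, there is a real $w\in L^2(D)$ with $\|w\|_{L^1}\le C_0$ such that
\begin{align}
\Big|G_k(g+h)-\int_Dw\,u(g+h)\dd x\Big|&\le1&&\text{for }h\in\mathcal B,\label{eq:avg}\\
\int_D(fv_f+wv_w)\dd x&\le2\e^{L}&&\text{for }a=\e^{g+h}\text{ with real }h\in\mathcal B.\label{eq:energy}
\end{align}
Here $w=w_k$ for a weighted average, and $w\ge0$ for a point value.
\end{lemma}
\begin{proof}
For $h\in\mathcal B$, we have $\Re\e^{g+h}\ge\frac12\e^{-\|g\|_\infty}$ and $|\e^{g+h}|\le2\e^{\|g\|_\infty}$. The Lax--Milgram lemma gives $\|u(g+h)\|_{H^1}\le C\e^{2\|g\|_\infty}$. The solution is holomorphic in $h$ because operator inversion is holomorphic.

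For a weighted average, take $w=w_k$. For a point value, Lemma~\ref{lem:point} shows that $G_k(g+\cdot)$ is a uniform limit of ball averages on $\mathcal B$, and hence holomorphic. It also shows that~\eqref{eq:avg} holds when $w$ is the normalized indicator of the ball about $x_k$ of radius $\e^{-4C_*(1+\|g\|_X)}$. In both cases, $\|w\|_{L^2}\le\e^{C(1+\|g\|_X)}$. The left-hand side of~\eqref{eq:energy} is at most $C\e^{\|g\|_\infty}(\|f\|_{L^2}^2+\|w\|_{L^2}^2)$. All claims follow for large $C_0$.
\end{proof}

\begin{theorem}\label{thm:holo}
Assume~{\rm\ref{A3}}. There is $c_0\in(0,1/48]$ such that
\begin{align*}
|\Theta(g+h)|\le2\quad\text{for all }g\in X\text{ and complex }h\text{ with }\|h\|_\infty\le\rho(g):=\frac{c_0}{L(g)\log L(g)} .
\end{align*}
\end{theorem}
\begin{proof}
Fix $g$ and $k$, and take $L$ and $w$ from Lemma~\ref{lem:apriori}. Let $h_1,h_2$ be real with $\|h_1\|_\infty,\|h_2\|_\infty\le1/48$. Then $\Xi(z)=G_k(g+h_1+zh_2)$ is holomorphic and bounded by $\e^L$ for $|z|<3$.

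For $t\in[-1,1]$, let $v_f$, $v_w$, and $J(t)$ correspond to the coefficient $a_t=\e^{g+h_1+th_2}$. The function $u(g+h_1+th_2)-v_f\in u_0+V$ solves the homogeneous equation, so its modulus is at most $\|u_0\|_\infty$. By~\eqref{eq:avg},
\begin{align}\label{eq:XiJ}
|\Xi(t)-J(t)|\le C_1:=1+C_0\|u_0\|_\infty .
\end{align}
If $f=0$, then $J=0$. Otherwise $f,w\ge0$, and therefore $J\ge0$. Differentiating the equation for $v_f$ and testing with $v_w$ gives
\begin{align*}
J'(t)=-\int_Dh_2a_t\nabla v_f\cdot\nabla v_w\dd x .
\end{align*}
Lemma~\ref{lem:log} with $M=\e^L$ and~\eqref{eq:energy} yield $|J'|\le LJ+1\le L(1+J)$. In both cases we obtain $0\le J(t)\le(1+J(0))\e^{L|t|}$. Together with~\eqref{eq:XiJ}, this shows that Lemma~\ref{lem:two} applies with $A=1+2C_1+|\Xi(0)|$.

Now let $\|h\|_\infty\le\rho=\rho(g)$. Choose $h_1=\Re h$, $h_2=\Im h/(48\rho)$, and $z=48\ii\rho$. Then $h=h_1+zh_2$ and $|z|\le1/(L\log L)$, so
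\begin{align*}
|G_k(g+h)-G_k(g+h_1)|\le22\cdot48\,c_0\big(1+2C_1+|G_k(g+h_1)|\big)
\end{align*}
for every $k$. Define
\begin{align*}
\bs m=\Gamma^{-1/2}(\bs\delta-G(g+h_1))\in\R^K,\qquad\bs e=\Gamma^{-1/2}(G(g+h)-G(g+h_1))\in\mathbb C^K .
\end{align*}
If $c_0$ is small enough in terms of $K$, $\Gamma$, $|\bs\delta|$, and $C_1$, then $|\bs e|\le(1+|\bs m|)/4$. Consequently,
\begin{align*}
\Re\big[(\bs m-\bs e)^\top(\bs m-\bs e)\big]\ge|\bs m|^2-2|\bs m||\bs e|-|\bs e|^2\ge\tfrac7{16}|\bs m|^2-\tfrac58|\bs m|-\tfrac1{16}\ge-\tfrac27 ,
\end{align*}
and $|\Theta(g+h)|\le\e^{1/7}\le2$.
\end{proof}

The shrinking radius can be exchanged for a higher Gevrey order. This gives a bound of the type considered in~\cite{gk25}.

\begin{theorem}\label{thm:gevrey}
Assume~{\rm\ref{A1}--\ref{A4}}. For every $\sigma>1+1/\beta$ and $\kappa>0$, there is $C$ such that
\begin{align}\label{eq:frechet}
\big|\mathrm D^k\Psi(g(\bsy))[h_1,\dots,h_k]\big|\le C^{k+1}(k!)^\sigma\e^{\kappa W(\bsy)}\prod_{i=1}^k\|h_i\|_\infty
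\end{align}
for all $k\ge0$, $\bsy\in U$, and $h_1,\dots,h_k\in L^\infty(D)$. In particular,
\begin{align}\label{eq:gevrey}
|\partial^\bsnu F(\bsy)|\le C^{|\bsnu|+1}(|\bsnu|!)^\sigma\bsb^\bsnu\e^{\kappa W(\bsy)}\quad\text{for all }\bsnu\in\mathscr F .
\end{align}
\end{theorem}
\begin{proof}
We may assume $\|h_i\|_\infty=1$. Let $g=g(\bsy)$ and $\epsilon>0$. Apply Cauchy's estimate to $\Psi(g+\sum_iz_ih_i)$ on the polydisc $|z_i|\le\rho(g)/k$. By Theorem~\ref{thm:holo} and~\ref{A4}, the left-hand side of~\eqref{eq:frechet} is at most
\begin{align*}
2C_\epsilon\,\e^{\epsilon\|g\|_X^\beta}\,k^k\rho(g)^{-k},
\end{align*}
which also holds for $k=0$ with $0^0=1$. We have $k^k\le\e^kk!$. Since $\beta(\sigma-1)>1$, we also have $1/\rho(g)\le CL^{\beta(\sigma-1)}$, and so
\begin{align*}
\rho(g)^{-k}\le C^k(L^{\beta k})^{\sigma-1}\le C^k\big(\epsilon^{-k}k!\,\e^{\epsilon L^\beta}\big)^{\sigma-1}.
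\end{align*}
By~\eqref{eq:gW}, a sufficiently small $\epsilon$ gives~\eqref{eq:frechet}. Taking the $h_i$ among the $\psi_j$ gives~\eqref{eq:gevrey}.
\end{proof}

{\em Remark.} The constants depend on $f$, $u_0$, $w_k$, and $\bs\delta$ only through upper bounds for their norms. In Sections~\ref{sec:hermite}--\ref{sec:total} we fix $\sigma\in(1+1/\beta,1/p)$, which is possible by~\ref{A2}.

\section{Note on Hermite sparsity}\label{sec:hermite}

Let $\beta=2$, let $H_\bsnu(\bsy)=\prod_jH_{\nu_j}(y_j)$ be the orthonormal Hermite polynomials, and put $F_\bsnu=I(FH_\bsnu)$. As in~\cite{bcdm,hs14}, we estimate these coefficients by integration by parts.

\begin{theorem}\label{thm:hermite}
Assume~{\rm\ref{A1}--\ref{A4}} with $\beta=2$. Then $(F_\bsnu)_{\bsnu\in\mathscr F}\in\ell^p(\mathscr F)$. The $N$ largest terms of the Hermite expansion approximate $F$ in $L^2(\mu_2)$ with error at most $CN^{1/2-1/p}$.
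\end{theorem}
\begin{proof}
By~\eqref{eq:gevrey} with small $\kappa$ and~\eqref{eq:moment}, we have $\|\partial^{\bs m}F\|_{L^2}\le C^{|\bs m|+1}(|\bs m|!)^\sigma\bsb^{\bs m}$. Fix an integer $r>2/p$. Given $\bsnu$, let $m_j=\min\{\nu_j,r\}$. Gaussian integration by parts gives
\begin{align*}
|F_\bsnu|=\sqrt{\frac{(\bsnu-\bs m)!}{\bsnu!}}\,\big|I(H_{\bsnu-\bs m}\,\partial^{\bs m}F)\big|\le\|\partial^{\bs m}F\|_{L^2}\prod_{j:\,m_j=r}(\nu_j-r+1)^{-r/2}.
\end{align*}
The sum of $|F_\bsnu|^p$ over all $\bsnu$ with the same $\bs m$ is therefore at most $\zeta(rp/2)^{|\bs m|}\|\partial^{\bs m}F\|_{L^2}^p$, where $\zeta$ is the Riemann zeta function. The sum over $\bs m$ is finite by~\eqref{eq:sum}. Stechkin's lemma gives the approximation rate.
\end{proof}

\section{Dimension truncation error}\label{sec:trunc}

We use a Taylor expansion in the discarded variables, as in~\cite{gk24}. Because $p<2/3$, an expansion to third order is enough.

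\begin{theorem}\label{thm:trunc}
Under~{\rm\ref{A1}--\ref{A4}}, we have $|I(F)-I(F_s)|\le Cs^{1-2/p}$ for all $s\ge1$.
\end{theorem}
\begin{proof}
Write $g(\bsy)=g_s+h$ with $h=\sum_{j>s}y_j\psi_j$. The random function $h$ is symmetric and independent of $g_s$. In the Taylor expansion of $\Psi(g_s+h)-\Psi(g_s)$, the terms of orders one and three thus have mean zero. By~\eqref{eq:frechet} with small $\kappa$ and~\eqref{eq:moment}, the mean of the second-order term satisfies
\begin{align*}
\Big|\frac12\sum_{j>s}I(y_j^2)\,I\big(\mathrm D^2\Psi(g_s)[\psi_j,\psi_j]\big)\Big|\le C\sum_{j>s}b_j^2 .
\end{align*}
Shrinking the variables $y_j$, $j>s$, does not increase $W$. The remainder is therefore bounded by $C\e^{\kappa W(\bsy)}(\sum_{j>s}b_j|y_j|)^4$. Its mean is at most $C(\sum_{j>s}b_j)^4$ by the Cauchy--Schwarz and Minkowski inequalities. Since $b_j\le Cj^{-1/p}$, the total is at most $C(s^{1-2/p}+s^{4-4/p})$, and $4-4/p\le1-2/p$.
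\end{proof}

\section{Application of quasi-Monte Carlo methods}\label{sec:qmc}

Let $\Phi_\beta$ be the distribution function of $\varphi_\beta$. For a prime $n$, a generating vector $\bs z\in\{1:n-1\}^s$, and a uniformly distributed shift $\bs\Delta\in[0,1]^s$, the lattice rule is
\begin{align*}
Q_{s,n}(F_s)=\frac1n\sum_{i=1}^nF_s\Big(\Phi_\beta^{-1}\Big(\Big\{\frac{i\bs z}n+\bs\Delta\Big\}\Big)\Big).
\end{align*}
The fractional part and $\Phi_\beta^{-1}$ act componentwise. Each node has the law of $(y_1,\dots,y_s)$. For $\theta>0$ and positive weights $\gamma_\setu$, define
\begin{align*}
\|F_s\|_{s,\bs\gamma}^2=\sum_{\setu\subseteq\{1:s\}}\frac1{\gamma_\setu}\int_{\R^{|\setu|}}\Big(\int_{\R^{s-|\setu|}}\partial_\setu F_s\prod_{j\in-\setu}\varphi_\beta(y_j)\dd\bsy_{-\setu}\Big)^2\prod_{j\in\setu}\e^{-\theta|y_j|^\beta}\dd\bsy_\setu .
\end{align*}
We quote the following error bound. It is the case $1\le\tau=\beta$ of~\cite[Theorem~6.1]{gk25}, which rests on~\cite[Theorem~8]{nk}.

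\begin{theorem}\label{thm:cbc}
Let $0<\theta<1/\beta$ and $1/2<r<1-\theta\beta/2$. There is $K_0=K_0(\beta,\theta,r)$ such that, for all $s$, all primes $n$, and all positive weights, a component-by-component (CBC) algorithm produces a generating vector with
\begin{align*}
\sqrt{\E_{\bs\Delta}|I(F_s)-Q_{s,n}(F_s)|^2}\le\Big(\frac1{n-1}\sum_{\varnothing\ne\setu\subseteq\{1:s\}}\gamma_\setu^\lambda\big(2K_0^\lambda\zeta(2r\lambda)\big)^{|\setu|}\Big)^{\frac1{2\lambda}}\|F_s\|_{s,\bs\gamma}
\end{align*}
for every $\lambda\in(1/(2r),1]$ and every integrand of finite norm.
\end{theorem}

\begin{theorem}\label{thm:qmc}
Assume~{\rm\ref{A1}--\ref{A4}} and let $\varepsilon\in(0,1/2)$. Put $\theta=\varepsilon/\beta$ and $\lambda=1/(2-2\varepsilon)$, and choose the product and order dependent weights
\begin{align*}
\gamma_\setu=\big((|\setu|!)^\sigma b_\setu\big)^{2/(1+\lambda)} .
\end{align*}
Then the CBC lattice rule satisfies
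\begin{align*}
\sqrt{\E_{\bs\Delta}|I(F_s)-Q_{s,n}(F_s)|^2}\le Cn^{-1+\varepsilon},
\end{align*}
with $C$ independent of $s$ and $n$. The rule does not depend on the source, the observations, the data, or $\phi$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:cbc} applies with $r=1-3\varepsilon/4$. Put $T_\setu=(|\setu|!)^\sigma b_\setu$ and $q=2\lambda/(1+\lambda)$. Then $q>2/3>p$ and $\gamma_\setu^\lambda=T_\setu^2/\gamma_\setu=T_\setu^q$.

Insert~\eqref{eq:gevrey} into the norm, with $\kappa\|\bs\alpha\|_{\ell^1}\le\theta/4$. The product of the integrals over $y_j$, $j\in-\setu$, is bounded uniformly by~\eqref{eq:moment}. Each integral over $y_j$, $j\in\setu$, is at most $\int_\R\e^{-\theta|y|^\beta/2}\dd y$. Hence both $\|F_s\|_{s,\bs\gamma}^2$ and the sum in Theorem~\ref{thm:cbc} are bounded, for some $A$ independent of $s$, by
\begin{align*}
C\sum_{\setu}\big(A^{|\setu|}T_\setu\big)^q\le C\Big(\sum_\setu\big(A^{|\setu|}T_\setu\big)^p\Big)^{q/p}.
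\end{align*}
Here $\setu$ ranges over all finite subsets of $\mathbb N$. The right-hand side is finite by~\eqref{eq:sum}, and $1/(2\lambda)=1-\varepsilon$.
\end{proof}

\section{Total error}\label{sec:total}

Let $\Theta_s$ denote the integrand $F_s$ for $\phi=1$. We estimate $Z'/Z$ by $\widehat Z'/\widehat Z$, where $\widehat Z'=Q_{s,n}(F_s)$ and $\widehat Z=Q_{s,n}(\Theta_s)$ use the same nodes. Such ratio estimators were analyzed in~\cite{sst}.

\begin{theorem}\label{thm:total}
Assume~{\rm\ref{A1}--\ref{A4}} and let $\varepsilon\in(0,1/2)$. Use the rule of Theorem~\ref{thm:qmc} with $\varepsilon/2$ in place of $\varepsilon$. Then, for all $s\ge1$ and all primes $n$,
\begin{align*}
\sqrt{\E_{\bs\Delta}\Big|\frac{Z'}Z-\frac{\widehat Z'}{\widehat Z}\Big|^2}\le C\big(s^{1-2/p}+n^{-1+\varepsilon}\big).
\end{align*}
\end{theorem}
\begin{proof}
Put $Z_s=I(\Theta_s)$, $Z_s'=I(F_s)$, and $R_s=Z_s'/Z_s$. The numbers $Z_s$ are positive and converge to $Z>0$, so $\inf_sZ_s>0$. Theorem~\ref{thm:trunc} then gives $|R_s-Z'/Z|\le Cs^{1-2/p}$.

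Let $E$ be the event $\widehat Z<Z_s/2$. Outside $E$,
\begin{align*}
\Big|\frac{\widehat Z'}{\widehat Z}-R_s\Big|\le\frac2{Z_s}\big(|\widehat Z'-Z_s'|+|R_s||\widehat Z-Z_s|\big),
\end{align*}
and the right-hand side has root mean square at most $Cn^{-1+\varepsilon/2}$.

Chebyshev's inequality gives $\mathbb P(E)\le Cn^{-2+\varepsilon}$. The ratio $\widehat Z'/\widehat Z$ is a convex combination of $n$ values of $\phi$. By~\ref{A4}, \eqref{eq:gW}, and~\eqref{eq:moment}, each of these values has moments of every order, uniformly in $s$. The $L^q$ norm of the ratio is thus at most $C_qn^{1/q}$. By H\"older's inequality, the contribution of $E$ is at most
\begin{align*}
C_qn^{1/q}\,\mathbb P(E)^{1/2-1/q}\le C_qn^{-1+\varepsilon/2+3/q}.
\end{align*}
Taking $q=6/\varepsilon$ completes the proof.
\end{proof}

{\em Remark.} If $F_s$ is replaced by a finite element approximation $\widetilde F_s$, then the root mean square error of $\widehat Z'$ increases by at most $\|F_s-\widetilde F_s\|_{L^2(\mu_\beta)}$, because each node has the prior law. The same holds for $\widehat Z$. No discrete maximum principle is needed.

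\section{Lower bounds for sign-changing data}\label{sec:lower}

We now show that~\ref{A3} cannot be omitted. Let
\begin{align*}
D=(0,1),\quad\partial_0D=\{1\},\quad u_0=0,\quad f=1,\quad K=1,\quad\Gamma=1,\quad\bs\delta=0,\quad\beta=2 .
\end{align*}
Then $u'(x)=-x\e^{-g(x)}$. Fix $\vartheta>3/2$ and an odd function $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\|\chi\|_\infty=1$. Choose disjoint intervals $D_j\subset(\frac12,1)$, $j\ge2$, of length $|D_j|=1/(2j^2)$. Let $\chi_j$ be $\chi$ translated and dilated to $D_j$, and set
\begin{align*}
\psi_0=0,\qquad\psi_1=1,\qquad\psi_j=j^{-\vartheta}\chi_j\quad\text{for }j\ge2 .
\end{align*}
Assumptions~\ref{A1} and~\ref{A2} hold with $b_j=j^{-\vartheta}$ and any $p\in(1/\vartheta,2/3)$. For $w\in L^2(D)$, the likelihood is
\begin{align*}
\Theta_w(\bsy)=\exp\Big(-\frac12\Big(\int_Dw\,u(g(\bsy))\dd x\Big)^2\Big).
\end{align*}
By Theorems~\ref{thm:trunc} and~\ref{thm:qmc}, one lattice rule integrates all $\Theta_w$ with $w\ge0$ and $\|w\|_{L^2}\le1$ with error $\mathcal O(n^{-1+\varepsilon})$.

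Let $N_j=\|(\chi_j/x)'\|_{L^2}$, which is of exact order $|D_j|^{-1/2}$. The functions $w^{(j)}=-(\chi_j/x)'/N_j$ are orthonormal. Integration by parts and the oddness of $\chi$ give
\begin{align}\label{eq:xi}
\int_Dw^{(j)}u\dd x=\e^{-y_1}\xi_j(y_j),\qquad\xi_j(y):=\frac{|D_j|}{N_j}\int_\R\chi\sinh(j^{-\vartheta}y\chi)\dd x .
\end{align}
Each $\xi_j$ is smooth, odd, and convex on $[0,\infty)$, with
\begin{align}\label{eq:xibound}
\xi_j'\ge cj^{-\vartheta-3}\quad\text{on }\R,\qquad|\xi_j(y)|\le C\quad\text{for }|y|\le j^\vartheta .
\end{align}

The next proof averages over the integrand, as in Bakhvalov's method, and keeps the diagonal of a nonnegative kernel, as in~\cite{sw}.

\begin{theorem}\label{thm:lower}
There are $C$ and $n_0$ with the following property. Let $n\ge n_0$, and let $Q(F)=\sum_{i=1}^n\omega_iF(\bsy^{(i)})$ be a rule with nodes in $U$ and weights $\omega_i\ge0$. The nodes and weights may be random, but do not depend on the integrand. Then
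\begin{align*}
\mathcal E:=\sup_{\|w\|_{L^2}\le1}\sqrt{\E|Q(\Theta_w)-I(\Theta_w)|^2}\ge n^{-1/2}\exp\big(-C(\log\log n)^2\big).
\end{align*}
\end{theorem}
\begin{proof}
We may assume $\mathcal E\le1$. Taking $w=0$ shows that $\sum_i\omega_i$ has root mean square at most $2$. Put $\Lambda=Q-I$. For a large integer $s$, define the $\R^s$-valued functions
\begin{align*}
\bs\xi=(\xi_j(y_j))_{j=s+1}^{2s},\qquad\bs Y=\frac{\e^{-y_1}}{4\sqrt s}\,\bs\xi .
\end{align*}
Let $\bs\zeta=(\zeta_j)_{j=s+1}^{2s}$ be a standard normal vector independent of the rule. For $t\in[0,1]$, take $w=\frac t{4\sqrt s}\sum_j\zeta_jw^{(j)}$. Then $\Theta_w=\e^{-t^2(\bs\zeta\cdot\bs Y)^2/2}$ by~\eqref{eq:xi}. Since $\E\e^{|\bs\zeta|^2/4}=2^{s/2}$, the probability that $\|w\|_{L^2}>1$ is at most $\e^{-s}$. We always have $|\Lambda(\Theta_w)|\le1+\sum_i\omega_i$. Hence $\Delta(t):=(\E_{\bs\zeta}|\Lambda(\Theta_w)|^2)^{1/2}$ satisfies
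\begin{align}\label{eq:Delta}
\E\,\Delta(t)\le\mathcal E':=\mathcal E+3\e^{-s/2}.
\end{align}

\paragraph{Step 1: the direction of $\bs Y$ is spread out.}
Let $\mathcal A$ be the event that $|y_j|\le s$ for all $s<j\le2s$ and $|y_j|\ge1/2$ for at least $s/2$ of these indices. Since $\mu_2(|y_j|\ge1/2)>0.6$, Hoeffding's inequality and the Gaussian tail bound give $\mu_2(\mathcal A^c)\le C\e^{-cs}$. Put $\eta=s^{-\vartheta-4}$. By~\eqref{eq:xibound}, on $\mathcal A$ and for large $s$,
\begin{align}\label{eq:onA}
\eta\le\frac{|\bs\xi|}{4\sqrt s}\le C,\qquad|\xi_j(y_j)|\ge\eta|\bs\xi|\quad\text{whenever }s<j\le2s\text{ and }|y_j|\ge\tfrac12 .
\end{align}
Condition on all $|y_j|$ and on the signs of those $y_j$ with $|y_j|<1/2$. On $\mathcal A$, the vector $\bs\xi/|\bs\xi|$ is then uniformly distributed on at least $2^{s/2}$ points, any two of which are at least $2\eta$ apart. Given a unit vector $\bs e$, at most two of these points are at distance less than $\eta$ from $\{\bs e,-\bs e\}$. The others satisfy $|\bs e\cdot\bs\xi|/|\bs\xi|\le1-\eta^2/2$. With $m=\lceil s/\eta^2\rceil$, so that $s\le m\le s^C$, we get
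\begin{align}\label{eq:spread}
\sup_{|\bs e|=1}I\big((\bs e\cdot\bs Y/|\bs Y|)^{2m}\big)\le C\e^{-cs}.
\end{align}

\paragraph{Step 2: an accurate rule puts little weight where $|\bs Y|$ is large.}
Let $q=(1+|\bs Y|^2)^{-1/2}$ and $\bs v=q\bs Y$. With primes denoting values at a second parameter point, a Gaussian integral gives
\begin{align*}
\E_{\bs\zeta}\,\e^{-(\bs\zeta\cdot\bs Y)^2/2-(\bs\zeta\cdot\bs Y')^2/2}=\frac{qq'}{\sqrt{1-(\bs v\cdot\bs v')^2}}=qq'\sum_{l\ge0}\binom{2l}l4^{-l}(\bs v\cdot\bs v')^{2l}.
\end{align*}
The terms are nonnegative and their sum is at most one, so we may apply $\Lambda$ termwise in both variables. This gives
\begin{align*}
\Delta(1)^2=\sum_{l\ge0}\binom{2l}l4^{-l}\big|\Lambda(q\bs v^{\otimes2l})\big|^2\ge\frac1{2m}\big|\Lambda(q\bs v^{\otimes2m})\big|^2 .
\end{align*}
By~\eqref{eq:spread}, we have $|I(q\bs v^{\otimes2m})|^2=\iint qq'(\bs v\cdot\bs v')^{2m}\dd\mu_2\dd\mu_2\le C\e^{-cs}$.

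Put $S=Q(q\,\mathbf 1_{\{|\bs Y|^2\ge m\}})$, and use the index $i$ for values at the $i$th node. If $|\bs Y|^2\ge m$, then $|\bs v|^{2m}\ge1/3$. Dropping the nonnegative off-diagonal terms and using the Cauchy--Schwarz inequality, we find
\begin{align*}
\big|Q(q\bs v^{\otimes2m})\big|^2=\sum_{i,i'}\omega_i\omega_{i'}q_iq_{i'}(\bs v_i\cdot\bs v_{i'})^{2m}\ge\sum_i\omega_i^2q_i^2|\bs v_i|^{4m}\ge\frac{S^2}{9n}.
\end{align*}
Together with~\eqref{eq:Delta}, these estimates yield
\begin{align}\label{eq:S}
\E S\le3\sqrt n\big(\sqrt{2m}\,\mathcal E'+C\e^{-cs}\big).
\end{align}

\paragraph{Step 3: an accurate rule must put some weight there.}
Let $R=|\bs Y|^2/m^3$, let $1\le k\le m$ be an integer, and let $\zeta_0$ be a standard normal variable. Define
\begin{align*}
T=\E_{\zeta_0}\big[\e^{-R\zeta_0^2/2}(1-\e^{-R\zeta_0^2/2})^k\big]=\sum_{l=0}^k(-1)^l\binom kl\big(1+(l+1)R\big)^{-1/2}.
\end{align*}
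The function $(1+(l+1)R)^{-1/2}$ equals $\E_{\bs\zeta}\Theta_w$ for $t^2=(l+1)/m^3$. Thus $\E|\Lambda(T)|\le2^k\mathcal E'$ by~\eqref{eq:Delta}.

Everywhere, $0\le T\le(1+R)^{-1/2}\le m^{3/2}q$. If $|\bs Y|^2<m$, then $T\le(R/2)^k\E\zeta_0^{2k}\le(k/m^2)^k\le s^{-k}$. Therefore
\begin{align}\label{eq:T}
I(T)\le\E\,Q(T)+2^k\mathcal E'\le2s^{-k}+m^{3/2}\E S+2^k\mathcal E' .
\end{align}

If $1\le R\le4$, restricting to $1\le|\zeta_0|\le2$ gives $T\ge c3^{-k}$. By~\eqref{eq:onA}, on $\mathcal A$ the condition $1\le R\le4$ says that $y_1$ lies in an interval of length $\log2$, determined by $\bs\xi$, within distance $C\log s$ of the origin. Since $y_1$ is independent of $\bs\xi$, we obtain $I(T)\ge c3^{-k}\e^{-C_2\log^2s}$, with $C_2$ independent of $k$.

Choose $k=\lceil(C_2+1)\log s\rceil$. For large $s$, we have $k\le m$ and $2s^{-k}\le I(T)/2$. Now~\eqref{eq:S} and~\eqref{eq:T} give, for some $c_1>0$,
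\begin{align*}
\e^{-C\log^2s}\le s^C\sqrt n\,(\mathcal E+\e^{-c_1s}).
\end{align*}
The claim follows with $s=\lceil c_1^{-1}\log n\rceil$.
\end{proof}

Hermite sparsity already fails for one fixed observation.

\begin{theorem}\label{thm:nosparse}
Let $w=\sum_{j\ge2}w^{(j)}/j$. For all large $N$, every linear combination $P$ of $N$ Hermite polynomials satisfies
\begin{align*}
\|\Theta_w-P\|_{L^2(\mu_2)}\ge\exp\big(-C(\log\log N)^2\big).
\end{align*}
In particular, the Hermite coefficients of $\Theta_w$ belong to no $\ell^q$ with $q<2$.
\end{theorem}
\begin{proof}
By~\eqref{eq:xi}, we have $\Theta_w=\e^{-M^2S^2/2}$ with $M=\e^{-y_1}$ and $S=\sum_{j\ge2}\xi_j(y_j)/j$. The density of $\xi_j(y_j)$ is continuous, positive, even, and nonincreasing on $[0,\infty)$. By~\eqref{eq:xibound}, its maximum is at most $Cj^{\vartheta+3}$. Hence $S$ has a bounded, continuous, positive density $\pi_S$, and integration by parts gives
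\begin{align}\label{eq:char}
\big|\E_{y_j}\e^{\ii M\xi_j(y_j)/j}\big|\le Cj^{\vartheta+4}/M .
\end{align}
For a large integer $s$, put $t=(\vartheta+5)\log s$ and $T=\mathbf 1_{\{t\le-y_1\le t+1\}}\e^{\ii MS}$. By dominated convergence, as $M\to\infty$,
\begin{align*}
M\,\E_S\e^{-M^2S^2/2+\ii MS}=\int_\R\e^{-x^2/2+\ii x}\pi_S(x/M)\dd x\longrightarrow\sqrt{2\pi/\e}\;\pi_S(0)>0 .
\end{align*}
Integrating over $y_1$, we obtain $|I(\Theta_wT)|\ge\e^{-C\log^2s}$.

The Gaussian $L^1$ norms of the univariate polynomials $H_l$, $l\ge1$, are less than one, since $|H_l|$ is not constant. They tend to zero by~\cite{lc}. Hence they are bounded by some $\varrho\in[1/2,1)$. For fixed $y_1\in[-t-1,-t]$, the integral of $TH_\bsnu$ over the other variables factorizes into terms of modulus at most one. For $2\le j\le s+1$, the $j$th factor is at most $\varrho$: use~\eqref{eq:char} if $\nu_j=0$, and the $L^1$ bound otherwise. Thus $|I(TH_\bsnu)|\le\varrho^s$ for every $\bsnu$.

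We may assume that $P$ is the orthogonal projection of $\Theta_w$ onto the span of its $N$ polynomials, so that $\|P\|_{L^2}\le1$. Then
\begin{align*}
\|\Theta_w-P\|_{L^2}\ge|I((\Theta_w-P)T)|\ge\e^{-C\log^2s}-\sqrt N\varrho^s .
\end{align*}
Choose the least $s$ with $\varrho^s\le1/N$. The last assertion follows from Stechkin's lemma.
\end{proof}

{\em Remark.} By the symmetry~\eqref{eq:J}, the roles of $f$ and $w$ can be exchanged. Both theorems therefore also hold for the observation $\int_Du\dd x$ and sign-changing sources. Neither sign condition in~\ref{A3} can be dropped.

\section*{Conclusions}

For the lognormal Darcy problem with Gaussian noise, a nonnegative source and nonnegative observations can take the place of uniform ellipticity. When $p<2/3$, they give almost first-order QMC convergence and $p$-summable Hermite coefficients, and the same holds for flows without sources. With sign-changing data, both conclusions can fail for arbitrarily small $p$. We have not treated the range $2/3\le p<1$, and our constants depend on the noise covariance. The cubature lower bound concerns the normalizing constant and rules with nonnegative weights. It does not apply to methods that first build a surrogate of the forward map.

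\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}

For point observations we need the following form of Campanato's classical perturbation argument, with the dependence on $g$ made explicit.

\begin{lemma}\label{lem:point}
Let $X=C^{0,\tau}(\overline D;\R)$ and $x_0\in D$. There is $C_*$ with the following property. For $g\in X$ and $h\in\mathcal B$, let $\bar u_r$ be the average of $u=u(g+h)$ over the ball of radius $r$ about $x_0$. Then $u(x_0):=\lim_{r\to0}\bar u_r$ exists, and
\begin{align*}
|\bar u_r-u(x_0)|\le r^{1/4}\e^{C_*(1+\|g\|_X)}\quad\text{for }0<r\le\e^{-C_*(1+\|g\|_X)} .
\end{align*}
\end{lemma}
\begin{proof}
Let $R=\min\{\operatorname{dist}(x_0,\partial D),(12+12\|g\|_X)^{-1/\tau}\}$, and let $B_l$ be the ball of radius $2^{-l}R$ about $x_0$. On $B_0$ we have $-\nabla\cdot(A\nabla u)=\tilde f$, where
\begin{align*}
A=\e^{g+h-g(x_0)},\qquad\tilde f=\e^{-g(x_0)}f,\qquad|A-1|\le\e^{1/6}-1<\tfrac15 .
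\end{align*}
Put $E_l=\|\nabla u\|_{L^2(B_l)}$, and let $v$ be the harmonic function in $B_l$ with the boundary values of $u$. Testing with $\overline{u-v}$ and using Poincar\'e's inequality gives
\begin{align*}
\|\nabla(u-v)\|_{L^2(B_l)}\le\tfrac15E_l+C2^{-l}\|\tilde f\|_{L^2}.
\end{align*}
Since $|\nabla v|^2$ is subharmonic and $v$ minimizes the Dirichlet energy, we have $\|\nabla v\|_{L^2(B_{l+1})}\le2^{-d/2}E_l$. For $d\le3$, the number $\varrho=2^{3/4-d/2}$ satisfies $\varrho\ge2^{-d/2}+\frac15$ and $\varrho>\frac12$. It follows that $E_{l+1}\le\varrho E_l+C2^{-l}\|\tilde f\|_{L^2}$, and hence
\begin{align*}
E_l\le C\varrho^l(E_0+\|\tilde f\|_{L^2})\le C\varrho^l\e^{2\|g\|_\infty},
\end{align*}
where the last step uses the Lax--Milgram bound. For $2^{-l-1}R\le r\le2^{-l}R$, Poincar\'e's inequality gives
\begin{align*}
|\bar u_r-\bar u_{2^{-l}R}|\le C(2^{-l}R)^{1-d/2}E_l\le CR^{-1/2}2^{-l/4}\e^{2\|g\|_\infty}.
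\end{align*}
Summing over the smaller dyadic scales shows that the limit exists and that $|\bar u_r-u(x_0)|\le CR^{-3/4}r^{1/4}\e^{2\|g\|_\infty}$ for $r\le R$. Finally, $1/R\le\e^{C(1+\|g\|_X)}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bcdm} M.~Bachmayr, A.~Cohen, R.~DeVore, and G.~Migliorati. Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal coefficients. \emph{ESAIM Math. Model. Numer. Anal.}, 51, 2017.
\bibitem{dhs} M.~Dashti, S.~Harris, and A.~M.~Stuart. Besov priors for Bayesian inverse problems. \emph{Inverse Probl. Imaging}, 6, 2012.
\bibitem{ds11} M.~Dashti and A.~M.~Stuart. Uncertainty quantification and weak approximation of an elliptic inverse problem. \emph{SIAM J. Numer. Anal.}, 49, 2011.
\bibitem{dgls} J.~Dick, R.~N.~Gantner, Q.~T.~Le~Gia, and Ch.~Schwab. Higher order quasi-Monte Carlo integration for Bayesian estimation. arXiv:1602.07363, 2016.
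\bibitem{dkos} A.~Djurdjevac, V.~Kaarnioja, M.~Orteu, and C.~Schillings. Quasi-Monte Carlo for Bayesian shape inversion governed by the Poisson problem subject to Gevrey regular domain deformations. arXiv:2502.14661, 2025.
\bibitem{dlc} D.~D\~ung, T.~L\^e, and A.~Chernov. Local Gevrey regularity and quasi-Monte Carlo quadrature for PDEs parameterized on non-compact domains. arXiv:2606.30972, 2026.
\bibitem{dnsz} D.~D\~ung, V.~K.~Nguyen, Ch.~Schwab, and J.~Zech. \emph{Analyticity and Sparsity in Uncertainty Quantification for PDEs with Gaussian Random Field Inputs}. Lecture Notes in Math. 2334, Springer, 2023. arXiv:2201.01912.
\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{gknsss} I.~G.~Graham, F.~Y.~Kuo, J.~A.~Nichols, R.~Scheichl, Ch.~Schwab, and I.~H.~Sloan. Quasi-Monte Carlo finite element methods for elliptic PDEs with lognormal random coefficients. \emph{Numer. Math.}, 131, 2015.
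\bibitem{gns} O.~Gurel-Gurevich, A.~Nachmias, and S.~Sachdeva. A tight bound on localization of electrical flows. Preprint, 2026.
\bibitem{gk24} P.~A.~Guth and V.~Kaarnioja. Generalized dimension truncation error analysis for high-dimensional numerical integration: lognormal setting and beyond. \emph{SIAM J. Numer. Anal.}, 62, 2024.
\bibitem{gk25} P.~A.~Guth and V.~Kaarnioja. Quasi-Monte Carlo for partial differential equations with generalized Gaussian input uncertainty. arXiv preprint, November 2024.
\bibitem{hww} Z.~He, H.~Wang, and X.~Wang. Quasi-Monte Carlo and importance sampling methods for Bayesian inverse problems. arXiv:2403.11374, 2024.
\bibitem{hks} L.~Herrmann, M.~Keller, and Ch.~Schwab. Quasi-Monte Carlo Bayesian estimation under Besov priors in elliptic inverse problems. \emph{Math. Comp.}, 90, 2021.
\bibitem{hs14} V.~H.~Hoang and Ch.~Schwab. $N$-term Wiener chaos approximation rates for elliptic PDEs with lognormal Gaussian random inputs. \emph{Math. Models Methods Appl. Sci.}, 24, 2014.
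\bibitem{lc} L.~Larsson-Cohn. $L^p$-norms of Hermite polynomials and an extremal problem on Wiener chaos. \emph{Ark. Mat.}, 40, 2002.
\bibitem{nk} J.~A.~Nichols and F.~Y.~Kuo. Fast CBC construction of randomly shifted lattice rules achieving $\mathcal O(n^{-1+\delta})$ convergence for unbounded integrands over $\R^s$ in weighted spaces with POD weights. \emph{J. Complexity}, 30, 2014.
\bibitem{sst} R.~Scheichl, A.~M.~Stuart, and A.~L.~Teckentrup. Quasi-Monte Carlo and multilevel Monte Carlo methods for computing posterior expectations in elliptic inverse problems. \emph{SIAM/ASA J. Uncertain. Quantif.}, 5, 2017.
\bibitem{srs} A.~Schild, S.~Rao, and N.~Srivastava. Localization of electrical flows. In \emph{Proc. SODA}, 2018. arXiv:1708.01632.
\bibitem{ss12} Ch.~Schwab and A.~M.~Stuart. Sparse deterministic approximation of Bayesian inverse problems. \emph{Inverse Problems}, 28, 2012.
\bibitem{sw} I.~H.~Sloan and H.~Wo\'zniakowski. When are quasi-Monte Carlo algorithms efficient for high dimensional integrals? \emph{J. Complexity}, 14, 1998.
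\bibitem{stuart} A.~M.~Stuart. Inverse problems: a Bayesian perspective. \emph{Acta Numer.}, 19, 2010.
\end{thebibliography}

\end{document}
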